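\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\overline{T}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Lcal}{\mathcal{L}}

\title{A short proof of the lower bounds for\\ Kirby-Thompson invariants of knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aranda, Pongtanapaisan, and Zhang proved five lower bounds for the Kirby-Thompson invariants of irreducible, unstabilized bridge trisections. We reprove all of them using a parity count and a circle through the punctures of the bridge sphere. The argument also gives more: for such a $(b;c)$-bridge trisection with $c\geq 2$, we obtain $\Lcal^*\geq 3(b+c-2)$ and $\Lcal\geq 3(b+c-1)$.
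\end{abstract}

\section{Introduction}

A bridge sphere cuts a link in $S^3$ into two trivial tangles, and each tangle singles out a set of pants decompositions of that sphere. Zupan \cite{Z} measured the complexity of a knot by the distance between such sets. In dimension four, a \textbf{bridge trisection} of Meier and Zupan \cite{MZ} records a surface in $S^4$ by three trivial tangles with a common boundary. Adapting an idea of Kirby and Thompson \cite{KT}, Blair, Campisi, Taylor, and Tomova \cite{BCTT} attached to a bridge trisection $\Tcal$ an integer $\Lcal(\Tcal)$, which is a sum of three distances in the pants complex.

Aranda, Pongtanapaisan, Taylor, and Zhang \cite{APTZ} found a sharp lower bound for $\Lcal$ on $(4;2)$-bridge trisections of connected surfaces. Aranda, Pongtanapaisan, and Zhang \cite{APZ} then defined a companion invariant $\Lcal^*$ from the dual curve complex and bounded both invariants for all bridge numbers. Taniguchi \cite{Ta} has since applied their bounds to surfaces in Yoshikawa's table. We give a short proof of the following stronger form of Theorem 1.1 of \cite{APZ}.

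\begin{theorem}\label{thm:main}
Every irreducible, unstabilized $(b;c)$-bridge trisection $\Tcal$ of a surface $F\subset S^4$ satisfies
\begin{equation}\label{eq:base}
\Lcal(\Tcal)\geq\Lcal^*(\Tcal)\geq 3(b+c-3).
\end{equation}
When $c\geq 2$, it also satisfies
\begin{equation}\label{eq:better}
\Lcal^*(\Tcal)\geq 3(b+c-2)\qquad\text{and}\qquad\Lcal(\Tcal)\geq 3(b+c-1).
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lem:pairs} shows that $\Lcal\geq\Lcal^*$. The bounds for $\Lcal^*$ form Theorem \ref{thm:dual}, and the last bound is Theorem \ref{thm:pants}.
\end{proof}

The theorem of \cite{APZ} consists of \eqref{eq:base} and four special cases of \eqref{eq:better}:
\begin{enumerate}[(i)]
\item $\Lcal^*(\Tcal)\geq 3b$ when $c=2$ and $F$ is disconnected;
\item $\Lcal^*(\Tcal)\geq 12$ when $(b;c)=(4;2)$;
\item $\Lcal(\Tcal)\geq 3(b+c-2)$ when $c\geq 2$;
\item $\Lcal(\Tcal)\geq 3(b+1)$ when $c=2$.
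\end{enumerate}
The examples computed there attain both bounds in \eqref{eq:better} for $(b;c)=(4;2)$ and $(6;2)$.

The overall strategy is due to \cite{APTZ,APZ}. One follows a reducing curve along a path that is too short, counts the curves enclosing an even number of punctures, and finds a reduction or a destabilization. Two observations shorten the work.

First, the earliest reducing curve to appear along such a path lies on a pair of pants with three even boundary curves. Inspecting that one pair of pants proves (i), (ii), and (iii) together. In \cite{APZ} these have separate proofs, and (ii) calls on \cite{APTZ} and on a theorem of Hayashi and Shimokawa.

Second, we carry along the path a circle through all the punctures, for which the tangle has no crossings and the relevant curves are doubles of straight chords. This replaces most of Section 4 of \cite{APZ}, as well as the induction on configurations of curves and shadows in the proof of (iv). Such circles are the boundaries of the tri-planes of \cite{MZ}, and the dictionary between pants decompositions of a sphere and triangulations of a polygon is folklore.

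Apart from elementary facts about trivial tangles, we use only Theorems \ref{thm:unlink} and \ref{thm:MZ}, which are recalled in Section \ref{sec:background}. Section \ref{sec:KT} defines the invariants and describes efficient pairs. Section \ref{sec:comb} contains the combinatorial tools. Sections \ref{sec:dual} and \ref{sec:pants} treat $\Lcal^*$ and $\Lcal$, in that order.

\section{Bridge trisections of surfaces in $S^4$}\label{sec:background}

Let $T$ be a trivial $b$-string tangle in a ball, and let $\Sigma$ be the boundary sphere, punctured at the ends of $T$. A \textbf{shadow} is the arc in which a bridge disk for a strand meets $\Sigma$. A \textbf{system of shadows} comes from disjoint bridge disks, one for each strand. A \textbf{curve} is an essential simple closed curve in $\Sigma$, up to isotopy. It is \textbf{even} or \textbf{odd} according to the number of punctures on either side.

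A curve \textbf{bounds in $T$} if it is the boundary of a \textbf{c-disk}, that is, a properly embedded disk meeting $T$ transversely in at most one point. The disk is a \textbf{compressing disk}, disjoint from $T$, if the curve is even, and a \textbf{cut-disk} if the curve is odd. We use the following standard facts freely.
\begin{itemize}
\item Disjoint curves that bound in $T$ have disjoint c-disks, which may be chosen one after another. Cutting along them gives trivial tangles, possibly empty. A cut-disk leaves a new puncture on each side, and a compressing disk leaves an unpunctured disk, the \textbf{cap}.
\item After cutting along a compressing disk, a shadow for either piece that misses the cap is a shadow for $T$.
\item A curve that meets a system of shadows in at most one point bounds in $T$.
\item Exactly one curve bounds in a trivial $2$-string tangle.
\end{itemize}

A \textbf{$(b;c)$-bridge trisection} $\Tcal$ is determined by three trivial $b$-string tangles $T_1,T_2,T_3$ with common boundary $\Sigma$, such that each $T_i\cup\T_j$ with $i\neq j$ is a $c$-component unlink \cite{MZ}. Throughout, $\{i,j,k\}=\{1,2,3\}$. An even curve that bounds in $T_i$ and $T_j$ is a \textbf{reducing curve} for $T_i\cup\T_j$. The trisection is \textbf{reducible} if some curve bounds in all three tangles. It is \textbf{stabilized} if it results from the stabilization move of \cite[Section 6]{MZ}, about which we need only Theorem \ref{thm:MZ}.

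\begin{theorem}[{\cite{O,BS}; see \cite[Proposition 2.3]{MZ}}]\label{thm:unlink}
Every bridge sphere for the $c$-component unlink is a perturbation of the standard $c$-bridge sphere. Hence the two tangles have systems of shadows whose union consists of $c$ embedded polygons bounding disjoint disks.
\end{theorem}

\begin{theorem}[{\cite[Lemma 6.2]{MZ}}]\label{thm:MZ}
Suppose that some shadows for $T_i$ and $T_j$ fit together into an embedded polygon $C$, and that a shadow for $T_k$ meets $C$ in one of its endpoints and nowhere else. Then $\Tcal$ is stabilized.
\end{theorem}

The next reformulation is stated in \cite{APZ}. We supply a proof.

\begin{lemma}\label{lem:stab}
If a reducing curve $r$ for $T_i\cup\T_j$ crosses a shadow $a$ for $T_k$ exactly once, then $\Tcal$ is stabilized.
\end{lemma}

\begin{proof}
Let $D$ be a side of $r$ and $p$ the endpoint of $a$ in $D$. Cut $T_i$ and $T_j$ along compressing disks bounded by $r$, keeping the pieces that contain $D$. They form a bridge splitting of an unlink, so Theorem \ref{thm:unlink} gives a polygon $C$ through $p$. The union of the cap and the arc $a\cap D$ can be shrunk into a small neighborhood of $p$ by an isotopy fixing the punctures. We may therefore isotope $C$ to meet this union only at $p$. Now $C\subset D$ consists of shadows for $T_i$ and $T_j$, and Theorem \ref{thm:MZ} applies.
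\end{proof}

\section{Kirby-Thompson invariants and efficient pairs}\label{sec:KT}

When $b=1$, both invariants are defined to be zero and Theorem \ref{thm:main} is trivial. Assume from now on that $b\geq2$.

A \textbf{pants decomposition} $R$ consists of $2b-3$ disjoint curves cutting $\Sigma$ into $2b-2$ pairs of pants. We count a puncture as an odd boundary component of the subsurface containing it. A pair of pants then has either two odd boundary components or none, and in the second case we call it \textbf{even}.

For $x\in R$, let $W(R,x)$ be the four-holed sphere formed by the two pairs of pants adjacent to $x$. We call $x$ \textbf{rigid in $R$} if all four boundary components of $W(R,x)$ are odd. Equivalently, $x$ is even and lies on no even pair of pants of $R$.

A \textbf{move} $x\mapsto y$ removes $x$ from $R$ and adds a different curve $y\subset W(R,x)$. It is an \textbf{A-move} if $x$ and $y$ meet twice. The \textbf{dual curve complex} $C^*(\Sigma)$ and the \textbf{pants complex} $\Pcal(\Sigma)$ are the graphs on the set of pants decompositions whose edges are the moves and the A-moves, respectively. Their metrics satisfy $d^*\leq d$. Let $\Pcal_c(T)$ be the set of pants decompositions all of whose curves bound in $T$.

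\begin{definition}[\cite{BCTT,APZ}]
An \textbf{efficient pair} for $T\cup\overline{T'}$ is a pair in $\Pcal_c(T)\times\Pcal_c(T')$ at minimal distance. Choose an efficient pair $(P^i_{ij},P^j_{ij})$ for each of the three unlinks $T_i\cup\T_j$, where $ij$ is unordered. Then $\Lcal(\Tcal)$ is the least possible value of
\[
d(P^1_{12},P^1_{13})+d(P^2_{12},P^2_{23})+d(P^3_{13},P^3_{23}).
\]
Using $d^*$ throughout, including in the definition of efficiency, gives $\Lcal^*(\Tcal)$.
\end{definition}

The distance $b-c$ below goes back to \cite{Z} and \cite[Lemma 5.6]{BCTT}, and similar descriptions of efficient pairs appear in \cite{APTZ,APZ}. We obtain what we need from one count.

\begin{lemma}\label{lem:pairs}
Let $T\cup\overline{T'}$ be a $c$-component unlink in $b$-bridge position. The metrics $d$ and $d^*$ have the same efficient pairs, so $\Lcal\geq\Lcal^*$. If $(P,P')$ is one of them, put $\gamma=P\cap P'$ and $f=P-\gamma$. Then:
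\begin{enumerate}[(i)]
\item $|f|=b-c$ and $|\gamma|=b+c-3$;
\item each curve of $f$ is rigid in $P$ and does not bound in $T'$;
\item there is a path in $\Pcal(\Sigma)$ from $P$ to $P'$ that removes each curve of $f$ once and nothing else;
\item if $c\geq2$, then $\gamma$ contains an even curve.
\end{enumerate}
\end{lemma}

\begin{proof}
We first exhibit a pair with $d\leq b-c$. Take a polygon from Theorem \ref{thm:unlink}, with vertices $p_1,\dots,p_{2n}$ in order and with $p_1p_2$ a shadow for $T$. Let $[l,m]$ be the boundary of a neighborhood of the path $p_l\cdots p_m$. For odd $m$, the loop $[1,m]$ meets each system of shadows once. For odd $m\leq 2n-3$, the four-holed sphere between $[1,m]$ and $[1,m+2]$ contains $[1,m+1]$, which bounds in $T$, and $[m+1,m+2]$, which bounds in $T'$. These two curves meet twice. Do this for every polygon, and complete both families to pants decompositions using the same curves, disjoint from the polygons. The results differ by $\sum(n-1)=b-c$ A-moves.

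Now take any $P\in\Pcal_c(T)$ and $P'\in\Pcal_c(T')$, and cut both tangles along c-disks bounded by $\gamma=P\cap P'$. Each component $W$ of $\Sigma-\gamma$ becomes a bridge sphere for a summand of the unlink, with $b_W$ bridges and $c_W$ components. Cutting along an odd curve adds one bridge and one component in total, and cutting along an even curve adds neither. Thus $\sum(b_W-c_W)=b-c$. If $W$ has $e_W$ even boundary components, then $2b_W+e_W-3$ curves of $P$ lie in its interior. Hence
\[
d^*(P,P')\ \geq\ |P-\gamma|\ =\ b-c+\sum_W\,(b_W+c_W+e_W-3).
\]
We have $2b_W+e_W\geq3$, and $c_W\geq1$ whenever $b_W\geq1$. So every term of the sum is nonnegative, and a term vanishes only when
\[
(b_W,c_W,e_W)=(0,0,3),\quad(1,1,1),\quad\text{or}\quad(2,1,0).
\]
It follows that the minimal distance is $b-c$ in both metrics. For a pair that is efficient in either metric, all the terms vanish, which gives (i).

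Pieces of the first two types are pairs of pants. A piece of the third type has four odd boundary components and carries a $2$-bridge splitting of the unknot, whose polygon is a quadrilateral. The unique curves in it that bound in $T$ and in $T'$ therefore meet twice. This proves (ii) and (iii), and (iii) shows that the pair is efficient in both metrics. Finally, if $\gamma$ has no even curve, then all pieces have the third type. The link is then a connected sum of knots, so $c=1$.
\end{proof}

\section{Combinatorics of even curves and round curves}\label{sec:comb}

We begin with two facts about parity, versions of which are used in \cite[Section 4]{APZ}.

\begin{lemma}\label{lem:parity}
Let $R$ be a pants decomposition and $T$ a trivial tangle.
\begin{enumerate}[(i)]
\item If $R$ has $e$ even pairs of pants, then it has $b-1+e$ even curves.
\item If $x$ is rigid in $R$ and all curves of $R-\{x\}$ bound in $T$, then exactly one curve in $W(R,x)$ bounds in $T$.
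\end{enumerate}
\end{lemma}

\begin{proof}
Counting the even boundary components of all the pairs of pants shows that twice the number of even curves is $3e+(2b-2-e)$. For (ii), cut along the cut-disks bounded by $\partial W(R,x)$ to obtain a trivial $2$-string tangle.
\end{proof}

\subsubsection*{Equators}

An \textbf{equator} is an embedded circle $E\subset\Sigma$ through all the punctures. A curve is \textbf{round} for $E$ if it can be isotoped to meet $E$ in two points. A pants decomposition is round if all of its curves are. We view $\Sigma$ as the double of a Euclidean disk $H$ with boundary $E$. Round curves are then doubles of straight chords of $H$, and disjoint round curves are doubles of disjoint chords.

Every pants decomposition is round for some equator. Indeed, in each pair of pants join the boundary components in pairs by three disjoint arcs, with endpoints that match along the curves. Since $\Sigma$ is a sphere, these arcs close up into a single circle.

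\begin{lemma}\label{lem:twist}
Let $R$ be round for $E$, and let $x\mapsto y$ be an A-move from $R$. There is an equator $E'$ for which $y$ is round, and for which every round curve of $E$ that does not intersect $x$, including $x$ itself, is still round.
\end{lemma}

\begin{proof}
The four-holed sphere $W(R,x)$ is the double of a quadrilateral with diagonal $x$. The other diagonal gives a round curve $y_0$ meeting $x$ twice. A thin annulus around $x$ is crossed by two arcs of $E$ and two arcs of $y_0$, in alternating order. Twist these four arcs through $n$ half-turns. This changes $E$ to an equator $E_n$, and $y_0$ to a curve $y_n$ that is round for $E_n$. If $x$ has slope $\infty$ and $y_0$ has slope $0$, the curves $y_n$ realize all integer slopes. So $y=y_n$ for some $n$. Take $E'=E_n$, which meets $x$ twice and agrees with $E$ outside the annulus.
\end{proof}

In particular, if a path in $\Pcal(\Sigma)$ removes only curves of its initial vertex, then its two ends are round for a common equator.

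\begin{lemma}\label{lem:flat}
Suppose that some $P\in\Pcal_c(T)$ is round for $E$.
\begin{enumerate}[(i)]
\item The tangle $T$ has a system of shadows made of straight chords of $H$. A round curve crosses such a shadow once if it separates its endpoints, and misses it otherwise.
\item If $R$ and $x$ are as in Lemma \ref{lem:parity}(ii) and $R$ is round for $E$, then the curve in $W(R,x)$ that bounds in $T$ is round for $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take disjoint c-disks for $P$. In each one, join the two points of $E$ by an arc, passing through the point of $T$ if there is one. The c-disks cut the tangle into balls, each containing at most one strand, which is unknotted. On the boundary of each ball, the chosen arcs and the arcs of $E$ form a circle through the ends of that strand. This circle bounds a disk in the ball containing the strand. The union of these disks is a disk with boundary $E$ that contains $T$. Push it onto $H$ and straighten the resulting shadows.

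(ii) Each boundary component of $W(R,x)$ is a puncture or bounds a cut-disk, so it meets exactly one of these shadows. Hence two shadows cross $W(R,x)$. Being disjoint chords, they join its four boundary components in pairs that are adjacent along $E$. The round curve in $W(R,x)$ separating one pair from the other misses every shadow, so it bounds in $T$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\Tcal$ be irreducible and unstabilized, and let $r$ be a reducing curve for $T_i\cup\T_j$. Suppose that $r$ and a pants decomposition $R$ are round for a common equator, as happens when $r\in R$. Then every path in $\Pcal(\Sigma)$ from $R$ to $\Pcal_c(T_k)$ removes a curve that intersects $r$.
\end{proposition}

\begin{proof}
Otherwise, applying Lemma \ref{lem:twist} at each edge gives an equator for which $r$ and a vertex of $\Pcal_c(T_k)$ are both round. By Lemma \ref{lem:flat}(i), $r$ either misses a system of shadows for $T_k$ or crosses some shadow exactly once. In the first case $\Tcal$ is reducible. In the second it is stabilized, by Lemma \ref{lem:stab}.
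\end{proof}

\section{Estimates for the $\Lcal^*$-invariant}\label{sec:dual}

\textbf{Notation.} In this section and the next, $\Tcal$ is an irreducible, unstabilized $(b;c)$-bridge trisection. Let $(P,P')$ and $(Q,Q')$ be efficient pairs for $T_i\cup\T_j$ and $T_i\cup\T_k$, so that $P,Q\in\Pcal_c(T_i)$. As in Lemma \ref{lem:pairs}, write
\[
P=\gamma\cup f,\quad \gamma=P\cap P',\qquad\qquad Q=\psi\cup g,\quad \psi=Q\cap Q'.
\]
The curves of $f$ and $g$ are even. The even curves of $\gamma$ and $\psi$ are reducing curves for $T_i\cup\T_j$ and $T_i\cup\T_k$, respectively. The setup is symmetric under exchanging $j$ and $k$. Each of the three summands in $\Lcal^*$ or $\Lcal$ is a distance between such a $P$ and $Q$.

\begin{proposition}\label{prop:base}
We have $\gamma\cap Q=\emptyset$ and $\psi\cap P=\emptyset$. Thus $d^*(P,Q)\geq b+c-3$.
\end{proposition}

\begin{proof}
A curve in $\gamma\cap\psi$ would bound in all three tangles. A curve $r\in\gamma\cap g$ would be a reducing curve for $T_i\cup\T_j$ lying in $Q$. The path from $Q$ to $Q'$ in Lemma \ref{lem:pairs}(iii) removes nothing that intersects $r$, contrary to Proposition \ref{prop:key}. The second equality follows by symmetry.
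\end{proof}

\begin{proposition}\label{prop:dual}
If $c\geq2$, then $d^*(P,Q)\geq b+c-2$.
\end{proposition}

\begin{proof}
Suppose that a path in $C^*(\Sigma)$ from $P$ to $Q$ has length $b+c-3$. By Proposition \ref{prop:base}, it removes exactly the curves of $\gamma$ and adds exactly the curves of $\psi$. So $f=g$, and every vertex of the path lies in $\Pcal_c(T_i)$.

Let $s$ be the first even curve of $\psi$ to be added, which exists by Lemma \ref{lem:pairs}(iv). Let $R$ be the vertex where it appears. Both $s$ and the curve it replaces bound in $T_i$, so $s$ is not rigid in $R$, by Lemma \ref{lem:parity}(ii). Hence $s$ lies on an even pair of pants $Y$ of $R$. By the choice of $s$, the other two boundary curves $r,h$ of $Y$ belong to $\gamma\cup g$. There are three possibilities.

\textbf{Both lie in $g$.} Then $Y$ is an even pair of pants of $Q$, although $h$ is rigid in $Q$.

\textbf{Both lie in $\gamma$.} Then $r$ and $h$ bound compressing disks for $T_j$, and so does their band sum $s$. Thus $s$ bounds in all three tangles, although $\Tcal$ is irreducible.

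\textbf{One lies in each, say $r\in\gamma$ and $h\in g$.} By Lemmas \ref{lem:pairs}(iii) and \ref{lem:twist}, $Q$ and $Q'$ are round for a common equator. Take the shadows for $T_k$ given by Lemma \ref{lem:flat}(i). The curve $s$ bounds a compressing disk for $T_k$, so it misses them all. The curve $h$ does not bound in $T_k$, so it crosses one of them, say $a$, exactly once. Cut $T_k$ along a compressing disk for $s$ that avoids the bridge disks, and keep the piece containing $Y$. There $Y$ and the cap form an unpunctured annulus between $h$ and $r$, so we can isotope $a$ to cross $r$ exactly once. Pushing $a$ off the cap creates no new intersections with $r$ and makes it a shadow for $T_k$ again. By Lemma \ref{lem:stab}, $\Tcal$ is stabilized, a contradiction.
\end{proof}

\begin{theorem}\label{thm:dual}
We have $\Lcal^*(\Tcal)\geq3(b+c-3)$. If $c\geq2$, then $\Lcal^*(\Tcal)\geq3(b+c-2)$.
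\end{theorem}

\begin{proof}
Add the estimates of Proposition \ref{prop:base}, or of Proposition \ref{prop:dual}, over $i=1,2,3$.
\end{proof}

\section{Estimates for the $\Lcal$-invariant}\label{sec:pants}

\begin{proposition}\label{prop:pants}
If $c\geq2$, then $d(P,Q)\geq b+c-1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:dual}, it is enough to rule out a path $\lambda$ in $\Pcal(\Sigma)$ from $P$ to $Q$ of length $b+c-2$. Count curves with multiplicity, and write $+$ for the union of multisets. By Proposition \ref{prop:base}, $\lambda$ removes $\gamma+z$ and adds $\psi+z'$, for some curves $z$ and $z'$. Comparing its two ends gives $f+z'=g+z$. So either
\[
\text{(a)}\ \ z=z',\qquad\qquad\text{or}\qquad\qquad\text{(b)}\ \ z\neq z',\ \ z\in f,\ \ z'\in g.
\]

Let $\lambda^+$ be $\lambda$ followed by the path from $Q$ to $Q'$ in Lemma \ref{lem:pairs}(iii). The curves removed along $\lambda^+$ are
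\[
\gamma+z+g=P+z'.
\]
By Proposition \ref{prop:key}, \emph{every even curve of $\gamma$ intersects $z'$}. Symmetrically, \emph{every even curve of $\psi$ intersects $z$}. Fix an even curve $r\in\gamma$. Since $z'$ intersects $r$, we have $z'\notin P$. Thus $z\notin\gamma$ in both cases, and $\lambda$ removes $z$ exactly once.

Let this move be $z\mapsto y$, from $R$ to $R'$. Every curve on $\lambda$ lies in $P\cup\psi\cup\{z'\}$, so every one of them other than $z$ lies in $P\cup Q$. In particular, $R'\in\Pcal_c(T_i)$.

\medskip
\noindent\textbf{Claim.} The curve $z$ is rigid in $R$.

Since $z\in R$, no even curve of $\psi$ lies in $R$. Suppose first that $z'\in R$. Then no even curve of $\gamma$ lies in $R$ either. So the even curves of $R$ belong to $f\cup\{z'\}$, a set of size $b-c+1\leq b-1$ that contains $z$. By Lemma \ref{lem:parity}(i), all curves in this set are even and $R$ has no even pair of pants. Hence $z$ is rigid in $R$.

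Suppose instead that $z'\notin R$. Then (b) holds, so $z\in f$ is even and rigid in $P$. All even curves of $R$ belong to $P$, so every even pair of pants of $R$ is one of $P$, and $z$ lies on none of them. This proves the claim.

\medskip
By the claim and Lemma \ref{lem:parity}(ii), $y$ is the only curve in $W(R,z)$ that bounds in $T_i$. This rules out (b), where $z\in f$ bounds in $T_i$ as well.

So (a) holds, and $z$ is the only curve outside $P$ that $\lambda^+$ removes. Applying Lemma \ref{lem:twist} along the part of $\lambda$ from $P$ to $R$ gives an equator for which $P$ and $R$ are both round. By Lemma \ref{lem:flat}(ii), $y$ is round for this same equator. Thus $r$ and $R'$ are round for a common equator. The rest of $\lambda^+$ runs from $R'$ to $Q'\in\Pcal_c(T_k)$ and removes only curves of $P$, none of which intersects $r$. This contradicts Proposition \ref{prop:key}.
\end{proof}

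\begin{theorem}\label{thm:pants}
If $c\geq2$, then $\Lcal(\Tcal)\geq3(b+c-1)$.
\end{theorem}

\begin{proof}
Add the estimates of Proposition \ref{prop:pants} over $i=1,2,3$.
\end{proof}

\end{document}
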